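# A short proof of the Arbon–Bedrossian stability theorem for Couette flow on unbounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arbon and Bedrossian proved nonlinear enhanced dissipation and inviscid damping near two-dimensional Couette flow on the plane, the half-plane and the infinite channel, for vorticity perturbations of size $\nu^{1/2}(1+\ln(1/\nu)^{1/2})^{-1}$. We prove their theorem by a contraction argument. After taking space-time norms of each horizontal Fourier mode, the nonlinearity is controlled by Hölder's inequality and one scalar convolution inequality. The same argument covers all three domains and the $\beta$-plane. It removes the logarithm, gives exponential time weights, and needs only $m>0$ horizontal derivatives.

## 1. Introduction

### 1.1. The theorem

Let $D$ be $\mathbb R$, $(0,\infty)$ or $(-1,1)$, and let $0<\nu<1$. The vorticity of a perturbation of Couette flow on $\mathbb R\times D$, with Navier boundary conditions, solves
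$$
\begin{gathered}
\partial_t\omega+y\partial_x\omega+\mathfrak b\,\partial_x\phi-\nu\Delta\omega=-u\cdot\nabla\omega,\qquad \omega(0)=\omega_{in},\\
u=(-\partial_y\phi,\partial_x\phi),\qquad \Delta\phi=\omega,\qquad \omega=\phi=0\ \text{ on }\mathbb R\times\partial D .
\end{gathered}\tag{1}
$$
The Coriolis parameter $\mathfrak b$ is any real number on the plane, and is zero on the other two domains.

Write $f_k(y)=\frac1{2\pi}\int f(x,y)e^{-ikx}dx$ and $\langle k\rangle=(1+k^2)^{1/2}$. Set
$$
A_k=\langle k/\nu\rangle^{-1/3},\qquad \lambda_k=\nu^{1/3}|k|^{2/3},\qquad
\rho_k=\begin{cases}\lambda_k&\text{on the plane and half-plane},\\ \lambda_k+\nu&\text{on the channel}.\end{cases}
$$
We also regard $A$ and $\rho$ as Fourier multipliers in $x$. For $c\ge0$ define
$$
\begin{aligned}
\mathcal E_c(\omega)&=\sup_{t\ge0}\Big(\sum_{j=0}^1\|e^{c\rho t}\langle\partial_x\rangle^mA^j\partial_y^j\omega(t)\|_{L^2_{x,y}}+\|\omega_k(t)\|_{L^\infty_kL^2_y}\Big),\\
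\mathcal D_c(\omega)&=\sum_{j=0}^1\|e^{c\rho t}\langle\partial_x\rangle^mA^j\partial_y^j\partial_xu\|_{L^2_tL^2_{x,y}}+\|ku_k\|_{L^\infty_kL^2_{t,y}} .
\end{aligned}
$$
**Convention.** On the channel, every $L^\infty_k$ term in this paper is omitted, from hypotheses and conclusions alike.

**Theorem.** *Let $m>0$. There are $\delta,c_0>0$, depending only on $m$, with the following property. Suppose that $\omega_{in}$ vanishes on $\mathbb R\times\partial D$ and*
$$
\epsilon:=\sum_{j=0}^1\|\langle\partial_x\rangle^mA^j\partial_y^j\omega_{in}\|_{L^2_{x,y}}+\|\omega_{in,k}\|_{L^\infty_kL^2_y}\le\delta\nu^{1/2}.
$$
*Then (1) has a unique global solution, and*
$$
\mathcal E_c(\omega)\le2\epsilon,\qquad \mathcal D_c(\omega)\le2\epsilon\qquad\text{for all }0\le c\le c_0 .
$$

Here a solution is a weak solution lying in $L^\infty_tZ\cap L^2_tH^1_0$ on bounded time intervals, where $\|f\|_Z=\|f_k\|_{L^2_kL^2_y}+\|f_k\|_{L^\infty_kL^2_y}$.

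### 1.2. Previous results

The main theorem of Arbon and Bedrossian [AB, Theorem 1.1] is the planar case of the statement above, with three differences:

- it assumes $m\in(\frac12,1)$;
- it assumes $\epsilon\le\delta_1\nu^{1/2}(1+\ln(1/\nu)^{1/2})^{-1}$;
- its time weight is $\langle c\lambda^{pl}t\rangle^J$, where $J\ge1$ and $\lambda^{pl}=\min(\lambda_k,k^2/\nu)$.

Since $\langle c\lambda^{pl}t\rangle^J\le e^{Jc\rho_kt}$, our theorem contains it, constant $2$ included, on taking $c\le c_0/J$. It contains the half-plane and $\beta$-plane versions [AB, Theorem 1.2 and Corollary 1.4] in the same way.

The channel version [AB, Theorem 1.3] has the weight $e^{c\max(\lambda_k,\nu)t}\le e^{c\rho_kt}$. It is printed with $\epsilon$ in place of $2\epsilon$. Remark 2 shows that this constant has to be enlarged, and with that correction it follows as well.

The proof in [AB] uses a five-term hypocoercive energy containing a singular integral operator from [BHIW]. It estimates the nonlinear terms in more than thirty pieces.

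The shortest related proof that I know is due to Li, Liu and Zhao [LLZ, Theorem 1.2]. On the plane, they remove the logarithm and obtain the weight $e^{c\lambda_kt}$ in the norm $\|\langle k\rangle^m\langle1/k\rangle^\alpha\omega_k\|_{L^2_{k,y}}$, for $m>\frac12$ and $0<\alpha<\frac12$. They use an energy with two arctangent multipliers and six trilinear estimates. Their theorem does not give the $\partial_y\omega$ bound or the $L^\infty_k$ bounds of [AB], and it does not treat boundaries.

Liang, Wu and Zhai [LWZ] remove the logarithm on the channel by refining the method of [AB]. They assume $m>1$ and an additional low-frequency weight. For smaller threshold exponents with smoother data, which is a different problem, see [LLZ, Theorem 1.1] and [CLM].

### 1.3. What is new

The main contribution is the proof. Sections 2 and 3 prove all the planar estimates with a constant $C$ in place of $2$. They use Kelvin's formula, the two ordinary energy estimates, and the inequalities of Hölder and Young. No modified energy is used, and the nonlinearity is not split into frequency regions. A part of this argument already gives the estimates of [LLZ, Theorem 1.2]; see Remark 1.

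The last two sections rest on linear computations. Section 4 is needed only to replace $C$ by $2$. Section 5 is needed only when there is a boundary. It shows that the linear inviscid damping bound holds there with the same constant $\pi$ as on the line.

To my knowledge, the following are also new: the range $m>0$, the removal of the logarithm and the exponential weight on the half-plane, and the removal of the logarithm on the channel in the original norm of [AB].

Several ideas are borrowed. Treating $u\cdot\nabla\omega$ as an $L^1_tL^2$ force in Duhamel's formula, with $\partial_x\omega\in L^1_tL^2$, is the approach of Masmoudi and Zhao [MZ] on $\mathbb T\times\mathbb R$. Space-time norms of single modes are used in [CLWZ]. Subadditivity of the decay rate is used in [AB] and [LLZ]. No result from these papers is assumed.

**Notation.** Implicit constants depend only on $m$. We write $\|\cdot\|$ for the norm of $L^2(D)$, a prime for $\partial_y$, and $\nabla_k=(ik,\partial_y)$.

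## 2. One Fourier mode

Fix $k\ne0$. We drop the subscript $k$ when convenient. Put
$$
\Lambda_k=\rho_k+\nu k^2,\qquad
\sigma_k=\begin{cases}|k|^{-1/2}&\text{on the plane and half-plane},\\ \langle k\rangle^{-1/2}&\text{on the channel}.\end{cases}
$$
Since $\Lambda\ge\lambda+\lambda^3$ and $A\le\min(1,(\nu/|k|)^{1/3})$, we have
$$
\nu^{1/2}|k|=\lambda^{3/2}\le\Lambda,\qquad A|k|\le\lambda\le\Lambda^{1/2},\qquad A^2|k|\le(\nu\Lambda)^{1/2},\qquad A^2\rho\le2\nu. \tag{2}
$$

Given $w\in L^2(D)$, let $\phi\in H^2\cap H^1_0$ solve $\phi''-k^2\phi=w$, and let $u=(u^1,u^2)=(-\phi',ik\phi)$. Then
$$
\|w\|^2=\|u'\|^2+k^2\|u\|^2,\qquad \|u^1\|_{L^\infty}\lesssim\sigma_k\|w\|,\qquad \|u^2\|_{L^\infty}\lesssim\sigma_k|k|\,\|u\|. \tag{3}
$$
The identity is an integration by parts. The inequalities follow from $\|g\|_{L^\infty}^2\lesssim\|g\|\|g'\|\lesssim\sigma_k^2\|\nabla_kg\|^2$, applied to $g=\phi'$ and $g=\phi$. On the channel this uses Poincaré's inequality, which applies because $\phi$ vanishes at the endpoints and $\phi'$ has mean zero.

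Consider the linear problem
$$
\partial_tw+ikyw+ik\mathfrak b\phi-\nu(w''-k^2w)=F,\qquad w|_{\partial D}=0,\qquad w(0)=f, \tag{4}
$$
and let $S_k(t)$ be its semigroup. When $f$ and $F$ are test functions, $w$ is smooth up to the boundary and rapidly decreasing in $y$. We prove all linear estimates for such solutions and extend them by density.

Test (4) against $w$ and against $-w''$. The $\mathfrak b$ term is a skew-adjoint Fourier multiplier and drops out. We obtain
$$
\tfrac12\tfrac d{dt}\|w\|^2+\nu\|\nabla_kw\|^2=0\qquad\text{if }F=0, \tag{5}
$$
$$
\tfrac12\tfrac d{dt}\|w'\|^2+\nu\|w''\|^2\le|k|\,\|w\|\|w'\|+\|F\|\|w''\|. \tag{6}
$$

**Lemma 1.** *There is an absolute constant $\gamma>0$ such that $w(t)=S_k(t)f$ satisfies*
$$
\text{(a)}\quad\|w(t)\|\lesssim e^{-2\gamma\Lambda t}\|f\|,\qquad\qquad
\text{(b)}\quad k^2\int_0^\infty\|u\|^2dt\le\pi\|f\|^2 .
$$
*If $0\neq f\in H^1_0$, the constant $\pi$ in* (b) *may be replaced by $\frac\pi2+\arctan s$, where $s=\|f'\|/(|k|\|f\|)$.*

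*Proof for $D=\mathbb R$.* The unitary Fourier transform in $y$ gives Kelvin's formula [K]:
$$
|\hat w(t,\eta-kt)|=|\hat f(\eta)|\exp\Big(-\nu\int_0^t\big(k^2+(\eta-kr)^2\big)dr\Big)\le|\hat f(\eta)|\,e^{-\nu k^2t-(\lambda t)^3/12}.
$$
The parameter $\mathfrak b$ affects only the phase. This proves (a). It also gives
$$
k^2\int_0^\infty\|u\|^2dt\le\int|\hat f(\eta)|^2\int_0^\infty\frac{k^2\,dt}{k^2+(\eta-kt)^2}\,d\eta=\int\Big(\frac\pi2+\arctan\frac\eta k\Big)|\hat f(\eta)|^2d\eta .
$$
This proves (b). The refinement follows from Jensen's inequality, since $\arctan$ is increasing and concave on $[0,\infty)$. ∎

Lemma 1 is proved for the other two domains in Section 5. Everything else in Sections 2–4 applies to all three domains.

For a function $g(t,y)$ attached to the frequency $k$, write $[g]_r=\|e^{\gamma\rho_kt}g\|_{L^r_t(0,\infty;L^2_y)}$. Define
$$
a_k(w)=[w]_\infty+\Lambda_k[w]_1+\nu^{1/2}[w']_2+|k|[u]_2,\qquad b_k(w)=[w']_\infty+|k|[w]_2 .
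$$

**Lemma 2.** *The solution of (4) satisfies*
$$
a_k(w)\lesssim\|f\|+[F]_1,
$$
*and, if $f\in H^1_0$,*
$$
A_kb_k(w)\lesssim A_k\|f'\|+a_k(w)+\nu^{-1/2}A_k[F]_2 .
$$

*Proof.* First let $F=0$. Lemma 1(a) bounds the first two terms of $a_k$, because $\rho\le\Lambda$. For the other two, apply (5) and Lemma 1(b) starting at time $n/\Lambda$. The interval $[n/\Lambda,(n+1)/\Lambda]$ contributes at most
$$
Ce^{\gamma(n+1)}\|w(n/\Lambda)\|\lesssim e^{-\gamma n}\|f\|,
$$
and we sum over $n\ge0$.

By time translation, the function $t\mapsto1_{t>r}S_k(t-r)F(r)$ has $a_k$-norm $\lesssim e^{\gamma\rho r}\|F(r)\|$. Duhamel's formula and Minkowski's inequality now give the first estimate.

For the second, absorb $\|w''\|$ in (6), multiply by $A^2e^{2\gamma\rho t}$ and integrate:
$$
A^2[w']_\infty^2\lesssim A^2\|f'\|^2+A^2\rho\,[w']_2^2+A^2|k|\,[w]_2[w']_2+\nu^{-1}A^2[F]_2^2 .
$$
We have $\Lambda[w]_2^2\le\Lambda[w]_1[w]_\infty\le a_k(w)^2$. By (2), the two middle terms are therefore $\lesssim a_k(w)^2$, and $A|k|[w]_2\le a_k(w)$. ∎

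## 3. The nonlinear problem

In this section $\|\cdot\|_r$ is the $L^r$ norm in the variable $k$, and $q=k-p$. Let
$$
\tau(k)=|k|^{-1/3}\langle k\rangle^{-m-1/6}.
$$
Since $m>0$, we have $\tau\in L^2(\mathbb R)$.

**Lemma 3.** *Let $W(k)=\langle k\rangle^mA_k^j$, with $j=0$ or $1$. For all functions $g,h\ge0$,*
$$
\|h\|_1\lesssim\|h/\tau\|_2,\qquad \|W(h*g)\|_2\lesssim\|h/\tau\|_2\,\|Wg\|_2 .
$$

*Proof.* The first bound is the Cauchy–Schwarz inequality.

Both $\tau W$ and $\tau/W$ are nonincreasing in $|k|$. For the latter, note that $|k|^{-1/3}A_k^{-1}=(k^{-2}+\nu^{-2})^{1/6}$. Let $r=\min(|k|,|q|)$ and $R=\max(|k|,|q|)$. Then $R\le r+|p|$, and $1/\tau$ is increasing and doubling. Hence
$$
\frac{W(k)}{W(q)}\le\frac{\tau(r)}{\tau(R)}\lesssim1+\frac{\tau(r)}{\tau(p)}\le1+\frac{\tau(q)+\tau(k)}{\tau(p)} .
$$
It follows that
$$
W(h*g)\lesssim h*(Wg)+\frac h\tau*(\tau Wg)+\tau\cdot\Big(\frac h\tau*(Wg)\Big).
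$$
By the inequalities of Young and Cauchy–Schwarz, each term has $L^2$ norm at most $\|\tau\|_2\|h/\tau\|_2\|Wg\|_2$. ∎

For a function $\omega(t,x,y)$, let $a(\omega)$ and $b(\omega)$ denote the functions $k\mapsto a_k(\omega_k)$ and $k\mapsto b_k(\omega_k)$. Let $X$ be the Banach space of real $\omega$ such that $\omega_k\in C([0,\infty);H^1_0(D))$ for almost every $k$ and
$$
\|\omega\|_X=\|a(\omega)\|_\infty+\|\langle k\rangle^ma(\omega)\|_2+\|\langle k\rangle^mA\,b(\omega)\|_2<\infty .
$$
By (3), $|k|[u_k']_2\le b_k(\omega_k)$. Plancherel's theorem therefore gives
$$
\mathcal E_\gamma(\omega)+\mathcal D_\gamma(\omega)\lesssim\|\omega\|_X. \tag{7}
$$

**The bilinear estimate.** Let $\omega,\theta\in X$, and let $u$ be the velocity of $\omega$. Define $B(\omega,\theta)$ by solving (4), for each $k$, with $f=0$ and
$$
F_k=-(u\cdot\nabla\theta)_k=-\int\big(u^1_p\,iq\,\theta_q+u^2_p\,\theta_q'\big)\,dp .
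$$
Since $\rho_k\le\rho_p+\rho_q$, the time weight can be shared between the two factors. Put $h=\sigma\,a(\omega)$. Hölder's inequality, (3), and the bound $|q|\le\nu^{-1/2}\Lambda_q$ from (2) give
$$
[F_k]_1\lesssim\int\sigma_p\Big([\omega_p]_\infty\,|q|[\theta_q]_1+|p|[u_p]_2\,[\theta'_q]_2\Big)dp\le\nu^{-1/2}\,\big(h*a(\theta)\big)(k), \tag{8}
$$
$$
[F_k]_2\lesssim\int\sigma_p\Big([\omega_p]_\infty\,|q|[\theta_q]_2+|p|[u_p]_2\,[\theta'_q]_\infty\Big)dp\le\big(h*b(\theta)\big)(k). \tag{9}
$$
Moreover,
$$
\sigma_k/\tau(k)\lesssim|k|^{-1/6}1_{|k|\le1}+\langle k\rangle^m,
$$
where the first term is absent on the channel. That term is in $L^2$, so $\|h/\tau\|_2\lesssim\|\omega\|_X$.

Insert (8) and (9) into Lemma 2. Bound the $L^\infty_k$ norm using $\|h*a(\theta)\|_\infty\le\|h\|_1\|a(\theta)\|_\infty$, and apply Lemma 3. The result is
$$
\|B(\omega,\theta)\|_X\le C_1\nu^{-1/2}\|\omega\|_X\|\theta\|_X .
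$$

**Existence.** Let $\omega^L_k(t)=S_k(t)\omega_{in,k}$. By Lemma 2, $\|\omega^L\|_X\le C_0\epsilon$. If $4C_0C_1\delta<1$, the map $\omega\mapsto\omega^L+B(\omega,\omega)$ is a contraction of the closed ball of radius $2C_0\epsilon$ in $X$. Its fixed point satisfies
$$
\|\omega\|_X\lesssim\epsilon,\qquad \|\omega-\omega^L\|_X\lesssim\nu^{-1/2}\epsilon^2\le\delta\epsilon. \tag{10}
$$
It solves (1), and it lies in the solution class because $\nu^{1/2}[\nabla_k\omega_k]_2\lesssim a_k(\omega_k)$.

**Uniqueness.** Let $\omega$ and $\tilde\omega$ be two solutions with the same datum. Put $\theta=\omega-\tilde\omega$ and $H=(u-\tilde u)\omega+\tilde u\theta$. Then $\theta_k$ solves (4) with $f=0$ and $F=-\nabla_k\cdot H_k$. The energy estimate gives $\|\theta_k(t)\|^2\le\nu^{-1}\int_0^t\|H_k\|^2$.

The function $\sigma$ is the sum of a bounded function and an integrable function, and is bounded on the channel. So (3) and Young's inequality give $\|H\|_Z\lesssim M\|\theta\|_Z$, where
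$$
M(t)=\|\omega\|_Z+\|\tilde\omega\|_Z+\|\omega_k\|_{L^1_kL^2_y}+\|\tilde\omega_k\|_{L^1_kL^2_y}.
$$
Since $\|f_k\|_{L^1_kL^2_y}\lesssim\|f\|_{H^1}$, the function $M$ is locally square integrable. Gronwall's inequality gives $\theta=0$.

By (7) and (10), **this proves the theorem with $C\epsilon$ in place of $2\epsilon$**, and with $c_0=\gamma$.

**Remark 1.** The estimates of [LLZ, Theorem 1.2] need only the first half of Lemma 2, inequality (8) and Lemma 3. Use the norm $\|Wa(\omega)\|_2$ with $W=\langle k\rangle^m\langle1/k\rangle^\alpha$. Take $\tau=|k|^{-\zeta}\langle k\rangle^{\zeta-m-1/2}$ with $\zeta=\max(\alpha,\frac12-\alpha)$. Then $\tau\in L^2$, both $\tau W$ and $\tau/W$ are nonincreasing, and $\sigma/\tau\le W$. The contraction argument is therefore unchanged.

## 4. The constant 2

By (10), it is enough to show that the linear solution satisfies the unweighted estimates with a constant below $2$.

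**Lemma 4.** *Let $f\in H^1_0$, $w(t)=S_k(t)f$ and $0\le A\le\ell:=(\nu/|k|)^{1/3}$. Then*
$$
\|w(t)\|^2+A^2\|w'(t)\|^2\le\tfrac32\big(\|f\|^2+A^2\|f'\|^2\big), \tag{11}
$$
$$
k^2\int_0^\infty\big(\|u\|^2+4A^2\|u'\|^2\big)dt\le\pi\big(\|f\|^2+2A\|f\|\|f'\|\big). \tag{12}
$$

*Proof.* As functions of $A^2$, the left sides are affine and the right sides are concave. The case $A=0$ follows from (5) and Lemma 1(b). So we may take $A=\ell$ and $\|f\|=1$. Note that $\ell|k|=\nu/\ell^2=\lambda$.

*Proof of (11).* Let $\Psi$ be the left side, and let $r=\ell\|w'\|/\|w\|$. From (5), (6) and $\|w'\|^2\le\|w\|\|w''\|$ we get
$$
\tfrac12\tfrac d{dt}\Psi\le\lambda\|w\|^2\,r\,(1-r-r^3).
$$
If $\Psi>\frac32$, then $r^2>\frac12$, because $\|w\|\le1$. In that case $r+r^3>1$, and $\Psi$ is decreasing. Hence $\Psi(t)\le\max(\Psi(0),\frac32)$.

*Proof of (12).* Let $I=k^2\int_0^\infty\|u\|^2dt$ and $s=\|f'\|/|k|$. Write $s=\cot\vartheta$ with $\vartheta\in(0,\frac\pi2]$. By Lemma 1, $0\le I\le\pi-\vartheta$. The right side of (12) equals $\pi(1+2\lambda s)$.

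Integration by parts gives $\|w\|^2\le\|u\|\|\nabla_kw\|$. With (5), this yields $\int_0^\infty\|w\|^2dt\le(I/(2\lambda^3))^{1/2}$. By the identity in (3), the left side of (12) is therefore at most
$$
(1-4\lambda^2)I+\sqrt{8\lambda I}\le(1-4\lambda^2)I+\beta+\frac{2\lambda I}\beta,\qquad\text{where }\beta=\frac{\vartheta(\pi-\vartheta)}\pi .
$$
The last expression is affine in $I$, so we check the two endpoints. At $I=0$ it equals $\beta\le\pi$. At $I=\pi-\vartheta\geq\frac\pi2$ it is at most
$$
\pi-\frac{\vartheta^2}\pi-2\pi\lambda^2+\frac{2\pi\lambda}\vartheta
\le\pi(1+2\lambda s)-\frac{\vartheta^2-8\lambda\vartheta+2\pi^2\lambda^2}\pi\le\pi(1+2\lambda s).
$$
The final step holds because $2\pi^2>16$. The step before it uses $1/\vartheta\le\cot\vartheta+4\vartheta/\pi^2$. To see this inequality, note that
$$
\frac1\vartheta\Big(\frac1\vartheta-\cot\vartheta\Big)=\sum_{n\ge1}\frac2{n^2\pi^2-\vartheta^2}
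$$
is increasing on $(0,\frac\pi2]$ and equals $4/\pi^2$ at $\vartheta=\frac\pi2$. ∎

**End of the proof of the theorem.** Take $A=A_k$ in Lemma 4 and integrate against $\langle k\rangle^{2m}dk$. Use Cauchy–Schwarz and the elementary inequalities
$$
(x_0+x_1)^2\le2(x_0^2+x_1^2),\qquad (x_0+x_1)^2\le\tfrac54(x_0^2+4x_1^2).
$$
By (5) and Lemma 1(b), the two $L^\infty_k$ terms are bounded by $\|\omega_{in,k}\|_{L^\infty_kL^2_y}$ times $1$ and $\sqrt\pi$ respectively. Thus
$$
\mathcal E_0(\omega^L)\le\sqrt3\,\epsilon,\qquad \mathcal D_0(\omega^L)\le\sqrt{5\pi/4}\;\epsilon\le1.99\,\epsilon .
$$
For $0\le c\le\gamma$, convexity gives $e^{c\rho t}\le1+(c/\gamma)e^{\gamma\rho t}$. Let $\mathcal N$ stand for $\mathcal E$ or $\mathcal D$. By (7) and (10),
$$
\mathcal N_c(\omega)\le\mathcal N_0(\omega^L)+\mathcal N_0(\omega-\omega^L)+\frac c\gamma\,\mathcal N_\gamma(\omega)\le(1.99+C\delta+Cc)\,\epsilon .
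$$
This is at most $2\epsilon$ when $\delta$ and $c_0$ are small. The proof on the plane and the $\beta$-plane is complete. On the other two domains, only Lemma 1 remains to be proved. ∎

## 5. Lemma 1 in the presence of walls

In this section $D$ is $(0,\infty)$ or $(-L,L)$, with any $L>0$. The Dirichlet Green function $G_-$ and the Neumann Green function $G_+$ of $1-\partial_y^2$ are
$$
G_\pm(y,z)=P(y-z)\pm R(y+z).
$$
On the half-line, $P(r)=\frac12e^{-|r|}$ and $R(r)=\frac12e^{-r}$. On $(-L,L)$,
$$
P(r)=\frac{\cosh(2L-|r|)}{2\sinh2L},\qquad R(r)=\frac{\cosh r}{2\sinh2L}.
$$
In both cases $R''=R$.

Let $\|v\|_{-1}^2=\iint G_-(y,z)v(y)\overline{v(z)}\,dy\,dz$. This is the squared norm dual to $H^1_0$, so
$$
\|v\|^4\le\|v\|_{-1}^2\big(\|v\|^2+\|v'\|^2\big)\qquad\text{for }v\in H^1_0. \tag{13}
$$

**Lemma 5.** *Let $\mu\ge0$, and let $v$ be a smooth, rapidly decreasing solution of*
$$
\partial_tv=-iyv+\mu(v''-v),\qquad v|_{\partial D}=0,\qquad v(0)=f,\qquad\|f\|=1. \tag{14}
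$$
*Then $\int_0^\infty\|v\|_{-1}^2dt\le\frac\pi2+\arctan\|f'\|$.*

*Proof.* For a smooth, rapidly decreasing function $g$ on $\overline D$, set
$$
K_g(y,z)=\frac{\operatorname{Im}\big(g(y)\overline{g(z)}\big)}{y-z},\qquad V_\pm(g)=\frac\pi2\|g\|^2+\iint G_\pm K_g .
$$
The function $K_g$ is smooth and rapidly decreasing. Up to normalization, $\iint G_-K_g$ is the quadratic form of the operator $\mathfrak J_k$ introduced in [BHIW].

*Step 1: bounds on $V_\pm$.* We use Schur's argument for products of kernels. The Hilbert transform has norm one on $L^2(\mathbb R)$, so $|\iint K_g|\le\pi\|g\|^2$.

The kernels $G_-$ and $G_+$ are the reproducing kernels of $H^1_0(D)$ and $H^1(D)$. Each therefore equals $\sum_ne_n(y)e_n(z)$ for a real orthonormal basis $(e_n)$ of the corresponding space, and the partial sums are uniformly bounded. Since $e_n(y)e_n(z)K_g=K_{e_ng}$, summing over $n$ gives
$$
\Big|\iint G_\pm K_g\Big|\le\pi\int G_\pm(y,y)\,|g(y)|^2dy .
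$$

Let $\psi(y)=\frac12-G_-(y,y)$. On the half-line and on the interval respectively,
$$
\psi=\tfrac12e^{-2y}\qquad\text{and}\qquad\psi=\frac{\cosh2y-e^{-2L}}{2\sinh2L}.
$$
In both cases $|\psi'|\le2\psi$ and $\frac12-G_+(y,y)=\psi-\frac12\psi''$. Hence
$$
0\le\pi\int\psi|g|^2\le V_-(g)\le\pi\|g\|^2,\qquad V_+(g)\ge\pi\int\big(\psi-\tfrac12\psi''\big)|g|^2. \tag{15}
$$

*Step 2: $V_-$ decreases.* Let $T=\partial_y+\partial_z$. This operator commutes with division by $y-z$, and $\partial_y^2+\partial_z^2=T^2-2\partial_y\partial_z$. So (14) gives
$$
\partial_tK_v=-\operatorname{Re}\big(v(y)\overline{v(z)}\big)+\mu\big(T^2K_v-2K_v-2K_{v'}\big).
$$
Integrate against $G_-$ and move $T^2$ onto $G_-$. There are no boundary terms, because $G_-$ and $K_v$ both vanish on $\partial(D\times D)$. We have $T^2G_--2G_-=-2G_+$ and $\frac d{dt}\|v\|^2=-2\mu(\|v'\|^2+\|v\|^2)$. Therefore
$$
\frac d{dt}V_-(v)=-\|v\|_{-1}^2-2\mu\big(V_-(v')+V_+(v)\big). \tag{16}
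$$
By (15), one integration by parts, and $|\psi'|\le2\psi$,
$$
V_-(v')+V_+(v)\ge\pi\int\Big(\psi\,\big(|v'|^2+|v|^2\big)+\psi'\operatorname{Re}(v'\bar v)\Big)dy\ge0 .
$$
Since $V_-\ge0$, it follows that $\int_0^\infty\|v\|_{-1}^2dt\le V_-(f)$.

*Step 3: the value of $V_-(f)$.* Apply (16) with $\mu=0$, backward in time, and use $V_-(e^{ity}f)\le\pi$. Then use (13) and $\|(e^{ity}f)'\|\le\|f'\|+t$. This gives
$$
\pi-V_-(f)\ge\int_0^\infty\|e^{ity}f\|_{-1}^2dt\ge\int_0^\infty\frac{dt}{1+(\|f'\|+t)^2}=\frac\pi2-\arctan\|f'\| .\qquad∎
$$

*Proof of Lemma 1 on the half-plane and the channel.* By complex conjugation and linearity, we may assume $k>0$ and $\|f\|=1$. For $\kappa>0$, the substitution
$$
w(t,y)=e^{\nu(\kappa^2-k^2)t}\,\kappa^{1/2}\,v(kt/\kappa,\kappa y)
$$
turns (4), with $F=0$, into (14) on $\kappa D$, with $\mu=\nu\kappa^3/k$.

For $\kappa=k$ we have $k^2\|u\|^2=\|v\|_{-1}^2$ and $\|v'(0)\|=s$. So Lemma 5 gives (b) and its refinement.

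For general $\kappa$, the norm $\|v\|$ is nonincreasing, and $\int_0^\infty(\|v\|^2+\|v'\|^2)dt\le1/(2\mu)$. By (13) and Lemma 5,
$$
\mu^{-1}\|v(1/\mu)\|^2\le\int_0^\infty\|v\|^2dt\le\Big(\frac\pi{2\mu}\Big)^{1/2}.
$$
Choose $\kappa$ so that $\mu$ is the absolute constant determined by $e\,(\pi\mu/2)^{1/4}=\frac12$. Time $1/\mu$ for $v$ corresponds to time $t_*=1/(\nu\kappa^2)=\mu^{-2/3}\lambda^{-1}$ for $w$. Thus the contraction semigroup $e^{\nu k^2t}S_k(t)$ has norm at most $\frac12$ at $t=t_*$. Iterating,
$$
\|S_k(t)\|_{L^2\to L^2}\le2\,e^{-\nu k^2t}\,2^{-\mu^{2/3}\lambda t}.
$$
This is (a) on the half-plane. On the channel, (5) and Poincaré's inequality also give $\|S_k(t)\|_{L^2\to L^2}\le e^{-\nu t}$. The geometric mean of the two bounds gives (a). ∎

The theorem is now proved on all three domains.

**Remark 2 (the constant on the channel).** The bound $\mathcal E_0(\omega)\le\epsilon$ is false in general. Take $\omega_{in,k}=\chi(k)e^{-iky}g(y)$, where $g\in C_c^\infty(-1,1)$ and $\chi\in C_c^\infty(\{1<|k|<2\})$ are real and nonzero, and $\chi$ is even. At $t=0$ the linear solution $w=\omega^L_k$ satisfies
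$$
\tfrac12\tfrac d{dt}\|w\|^2=O(\nu),\qquad \tfrac12\tfrac d{dt}\|w'\|^2=k^2\|w\|^2+O(\nu).
$$
On the support of $\chi$ we have $A_k\approx\nu^{1/3}$. So the sum in the definition of $\mathcal E_0(\omega^L)$ has initial derivative at least $C^{-1}\nu^{1/3}-C\nu$, with $C$ depending on $g$, $\chi$ and $m$. For small $\nu$ this gives $\mathcal E_0(\omega^L)>\epsilon$. By (10), the same strict inequality holds for the nonlinear solution starting from a sufficiently small multiple of this datum.

## References

Theorem numbers refer to the arXiv versions.

[AB] R. Arbon and J. Bedrossian, *Quantitative hydrodynamic stability for Couette flow on unbounded domains with Navier boundary conditions*, Comm. Math. Phys. 406 (2025), Paper No. 129; arXiv:2404.02412.

[BHIW] J. Bedrossian, S. He, S. Iyer and F. Wang, *Stability threshold of nearly-Couette shear flows with Navier boundary conditions in 2D*, Comm. Math. Phys. 406 (2025).

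[CLM] Qionglei Chen, Z. Li and C. Miao, *The optimal transition threshold for the 2D Couette flow in the infinite channel*, arXiv:2510.18365.

[CLWZ] Qi Chen, T. Li, D. Wei and Z. Zhang, *Transition threshold for the 2-D Couette flow in a finite channel*, Arch. Ration. Mech. Anal. 238 (2020); arXiv:1808.08736.

[K] Lord Kelvin, *Stability of fluid motion: rectilinear motion of viscous fluid between two parallel plates*, Phil. Mag. 24 (1887), 188–196.

[LLZ] H. Li, N. Liu and W. Zhao, *Stability threshold of the two-dimensional Couette flow in the whole plane*, arXiv:2501.10818.

[LWZ] T. Liang, J. Wu and X. Zhai, *Improved stability threshold for 2D Navier–Stokes Couette flow in an infinite channel*, arXiv:2509.00694.

[MZ] N. Masmoudi and W. Zhao, *Enhanced dissipation for the 2D Couette flow in critical space*, Comm. Partial Differential Equations 45 (2020); arXiv:1908.11035.
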